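\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bu}{\bm{u}}
\newcommand{\dx}{\,dx}
\DeclareMathOperator{\dist}{dist}
\title{Null controllability of the bidomain and Biot systems}
\author{Claude}
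\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the linear bidomain equations of cardiac electrophysiology and Biot's quasi-static equations of poroelasticity can be steered to rest in any positive time by sources supported in any open set. For the bidomain system, the two conductivity tensors are unrelated and may vary in space. If the membrane is homogeneous, the extracellular current alone suffices, up to a possible condition on the mean, and cubic ionic currents are allowed for small data. For the Biot system with constant shear modulus, a fluid source suffices. Both problems are rewritten as self-adjoint evolution equations for the conserved quantity, whose solutions are analytic in time. Observability then follows by applying an interior elliptic Carleman estimate to their Taylor coefficients. No Carleman estimate at the boundary is needed, so mixed boundary conditions are covered.
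\end{abstract}

\maketitle

\noindent\textbf{Key words:} null controllability, bidomain equations, Biot's equations, elliptic--parabolic systems, analytic semigroups, Carleman estimates\\
\textbf{AMS-Classification:} 93B05, 93B07, 35M33, 35Q92, 74F10

\tableofcontents

\section{Introduction and main results}

The electrical activity of heart tissue and the consolidation of a saturated porous solid are both described by systems in which one combination of the unknowns diffuses, while the others adjust instantaneously through an elliptic equation. In both settings one acts on the medium locally, through an electrode or a well. This paper shows that such an action can bring the whole medium exactly to rest.

For the heat equation this was proved by Lebeau and Robbiano \cite{LR} and by Fursikov and Imanuvilov \cite{FI}. Their methods extend to systems coupled through terms of lower order, including parabolic--elliptic ones \cite{CGP}, and to the Stokes system \cite{CL}. Nonlocal perturbations of lower order with analytic kernels are treated in \cite{FLZ}. In the two models below, the coupling involves the time derivative. It is therefore of top order in the parabolic scaling, and eliminating the elliptic unknown makes the leading part of the generator nonlocal.

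We first describe the two systems. Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded connected open set with smooth boundary and outer normal $\bm n$. The control region $\omega\subset\Omega$ is an arbitrary nonempty open set.

\subsection{Bidomain dynamics}
Let $u_i,u_e$ be the intra- and extracellular potentials, and let $v=u_i-u_e$ be the transmembrane potential. The bidomain model reads
\begin{subequations}\label{eq:bidomain}
\begin{alignat}{2}
\pt v-\nabla\cdot(M_i\nabla u_i)+h(x,v)&=1_\omega f_i &\quad&\text{in }(0,T)\times\Omega,\\
-\pt v-\nabla\cdot(M_e\nabla u_e)-h(x,v)&=1_\omega f_e &&\text{in }(0,T)\times\Omega,\\
u_l=0\text{ on }\Gamma_l,\qquad M_l\nabla u_l\cdot\bm n&=0 &&\text{on }\partial\Omega\setminus\Gamma_l,\quad l\in\{i,e\},\\
v(0)&=v_0&&\text{in }\Omega.
\end{alignat}
\end{subequations}
Here $M_i,M_e$ are the conductivity tensors, $h$ is the ionic current, and the applied currents $f_i,f_e$ are the controls. For well-posedness we refer to \cite{CFS,BCP}.

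If $M_i$ is a constant multiple of $M_e$ and $\Gamma_i=\Gamma_e$, then $v$ solves a scalar heat equation. This is the monodomain model. Bendahmane and Chaves-Silva \cite{BC} proved its null controllability, uniformly along a parabolic approximation, and left the bidomain case open. A one-dimensional monodomain model with moving controls is studied in \cite{KS}. To our knowledge, null controllability for non-proportional tensors has remained open, even for $h=0$ and with both currents available. This is the physically relevant case, since the two media have different anisotropy ratios.

\subsection{Biot dynamics}
Let $\bu$ be the displacement, $\E(\bu)$ its symmetrized gradient, $p$ the pore pressure and $\theta$ the fluid content. Biot's quasi-static model \cite{Biot,Sho} with a localized fluid source is
\begin{subequations}\label{eq:biot}
\begin{alignat}{2}
\nabla\cdot\bm\sigma=\bm0,\qquad \bm\sigma&=2\mu\,\E(\bu)+(\lambda\nabla\cdot\bu-\alpha p)\bm I&\quad&\text{in }(0,T)\times\Omega,\\
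\pt\theta-\nabla\cdot(\kappa\nabla p)=1_\omega f,\qquad\theta&=c_0p+\alpha\nabla\cdot\bu&&\text{in }(0,T)\times\Omega,\\
\bu=\bm0\text{ on }\Gamma_u,\qquad\bm\sigma\bm n&=\bm0&&\text{on }\partial\Omega\setminus\Gamma_u,\\
p=0\text{ on }\Gamma_p,\qquad\kappa\nabla p\cdot\bm n&=0&&\text{on }\partial\Omega\setminus\Gamma_p,\\
\theta(0)&=\theta_0&&\text{in }\Omega.
\end{alignat}
\end{subequations}
The coefficients are the Lam\'e moduli $\lambda,\mu$, the Biot--Willis coefficient $\alpha$, the storage coefficient $c_0$ and the permeability $\kappa$. Solving the first equation for $\bu$ gives $\theta=\cB p$ with a nonlocal operator $\cB$ of order zero.

Optimal control of this system is studied in \cite{BS,Lee}, and a Carleman estimate for a Biot system with inertia is proved in \cite{BR}. We know of no null controllability result for \eqref{eq:biot} in dimension $n\ge2$.

\subsection{Main results}
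Our starting point is an idea that Abels and Haselb\"ock \cite[Sections 4 and 5]{AH} use to solve the Cahn--Hilliard--Biot system for short times. They eliminate the displacement, take the fluid content as the unknown, and use the inner product defined by $\cB^{-1}$. The generator is then self-adjoint, and the semigroup is analytic although the generator is not a differential operator. The corresponding reduction of \eqref{eq:bidomain} to an equation for $v$ goes back to \cite{CFS,BCP}. We show that the analyticity in time obtained in this way can take the place of a parabolic Carleman estimate.

\begin{theorem}[Bidomain case]\label{thm:bidomain}
Assume \ref{A:bc}--\ref{A:h}, so that $h(x,v)=a(x)v+a_2(x)v^2+a_3(x)v^3$. There is a constant $C>0$ such that the following holds for every $T\in(0,1]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $a_2=a_3=0$. For every $v_0\in L^2(\Omega)$ there are currents with
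\[
\norm{(f_i,f_e)}_{L^\infty(0,T;L^2(\omega))}\le e^{C/T^2}\norm{v_0}_{L^2(\Omega)}
\]
for which the weak solution of \eqref{eq:bidomain} satisfies $v(T)=0$.
\item If in addition $a$ is constant, then one can take $f_i=0$ if and only if $\Gamma_i\neq\emptyset$ or $\int_\Omega v_0\dx=0$.
\item Let $n\le3$ and let $a_2,a_3$ be arbitrary. There is $\varepsilon(T)>0$ such that for every $v_0\in H^1_{\Gamma_i}(\Omega)$ with $\norm{v_0}_{H^1}\le\varepsilon(T)$ there are $f_i,f_e\in L^\infty(0,T;L^2(\omega))$ and a weak solution with $v\in C([0,T];L^4(\Omega))$ and $v(T)=0$. If $a$ is constant and $\Gamma_i\ne\emptyset$, one can take $f_i=0$.
\end{enumerate}
\end{theorem}

For the poroelastic system we obtain the following result, which includes the homogeneous isotropic model.

\begin{theorem}[Poroelastic case]\label{thm:biot}
Assume \ref{B:bc}--\ref{B:flow}. There is a constant $C>0$ such that for every $T\in(0,1]$ and every $\theta_0=\cB p_0$ with $p_0\in L^2(\Omega)$ there is a source with
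\[
\norm{f}_{L^\infty(0,T;L^2(\omega))}\le e^{C/T^2}\norm{p_0}_{L^2(\Omega)}
\]
for which the weak solution of \eqref{eq:biot} satisfies $\theta(T)=0$. If $c_0$ is uniformly positive, then every $\theta_0\in L^2(\Omega)$ is admissible.
\end{theorem}

In both cases, all fields vanish for $t>T$ once the controls are switched off. Horizons $T>1$ are therefore covered as well.

Both theorems follow from one observability criterion, Proposition~\ref{prop:criterion}, whose proof rests on two observations.

First, in suitable unknowns each system consists of scalar elliptic equations whose right-hand sides contain time derivatives. An elliptic Carleman estimate with parameter $\tau$ absorbs couplings of order zero up to size $\tau^{3/2}$. On the first $K$ Taylor coefficients of a solution at time scale $r$, the time derivative is such a coupling, of size $K/r$. Analyticity allows us to stop at $K\sim\tau$, so the time derivative is absorbed once $\tau\gtrsim r^{-2}$.

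Second, these Taylor coefficients cannot concentrate in a boundary layer of width much less than $(r/K)^{1/2}$, and the Carleman weight grows by a large factor across such a layer. We may therefore cut off near $\partial\Omega$ and never use the boundary conditions in the Carleman estimate.

Reducing parabolic unique continuation to an elliptic question is an idea of Lin \cite{Lin} and of \cite{LR}. The threshold $\tau^{3/2}$ is classical, see \cite{DZZ}. The passage from an interpolation inequality to observability, by analyticity in time and a telescoping series, follows \cite{Mil,AEWZ}.

\begin{remark}
\textit{(i)} The adjoint semigroups are injective, so the linear results also give approximate controllability. Replacing $v$ by $v-\bar v$ in Theorem~\ref{thm:bidomain}(iii) gives local exact controllability, with two currents, to every steady state whose transmembrane potential $\bar v$ is bounded.

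\textit{(ii)} The method has limits. The coefficients must not depend on time, the nonlinear result is local, and gating variables are not included. The shear modulus in Theorem~\ref{thm:biot} must be constant. We do not claim that the power $T^{-2}$ in the cost is optimal.
\end{remark}

\subsection{Structure of this paper}
Section~\ref{sec:prelim} collects the tools and states the observability criterion. Part~\ref{part:bidomain} contains the assumptions and the proof for the bidomain system, and Part~\ref{part:biot} does the same for the Biot system. The proof of the criterion is postponed to Part~\ref{part:obs}. Appendix~\ref{sec:app} records a consequence for parabolic systems with non-diagonalizable diffusion.

\section{Notation and preliminaries}\label{sec:prelim}

Hilbert spaces are real, and are complexified when holomorphic functions are considered. The letter $C$ denotes constants that depend only on $\Omega$, $\omega$ and the coefficients or operators under consideration.

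\subsection*{Function spaces}
For a relatively open set $\Gamma\subset\partial\Omega$, let $H^1_\Gamma(\Omega)$ consist of the functions in $H^1(\Omega)$ whose trace vanishes on $\Gamma$. Put $\Omega_\delta=\{x\in\Omega:\dist(x,\partial\Omega)>\delta\}$. There is $\delta_0>0$ such that
\begin{equation}\label{eq:layer}
\norm{g}_{L^2(\Omega)}\le C\big(\norm{g}_{L^2(\Omega_\delta)}+\delta\norm{\nabla g}_{L^2(\Omega)}\big)
\quad\text{for }g\in H^1(\Omega),\ 0<\delta\le\delta_0 .
\end{equation}
Indeed, in normal coordinates $(x',s)$ one has $g(x',s)=g(x',s+\delta)-\int_s^{s+\delta}\partial_sg$ for $0<s<\delta$, and it suffices to square and integrate.

For an operator $A$ in a Hilbert space $H$ we write $\norm{y}_m=\sum_{k=0}^m\norm{A^ky}_H$ and $D^\infty=\bigcap_mD(A^m)$.

\subsection*{Degenerate evolution equations}
Let $W,H$ be Hilbert spaces, let $J\in\cL(W,H)$ have dense range, and let $\fa$ be a continuous, symmetric, nonnegative bilinear form on $W$ with
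\begin{equation}\label{eq:elliptic}
\norm{U}_W^2\le C\big(\fa(U,U)+\norm{JU}_H^2\big)\quad\text{for all }U\in W.
\end{equation}
We consider the problem
\begin{equation}\label{eq:abstract}
y=JU,\qquad\frac{d}{dt}(y,J\Phi)_H+\fa(U,\Phi)=\langle F,\Phi\rangle\quad\text{for all }\Phi\in W,\qquad y(0)=y_0 .
\end{equation}
The next lemma expresses the reduction described in the introduction, in the language of Arendt and ter Elst \cite{AtE}.

\begin{lemma}\label{lem:reduction}
There are a nonnegative self-adjoint operator $A$ in $H$ with $V:=D(A^{1/2})=JW$ and a right inverse $S\in\cL(V,W)$ of $J$ such that
\begin{equation}\label{eq:A}
\fa(Sy,\Phi)=(Ay,J\Phi)_H\quad\text{for all }y\in D(A),\ \Phi\in W.
\end{equation}
For $y_0\in H$ and $F\in L^2(0,T;W')$, problem \eqref{eq:abstract} has a unique solution $U\in L^2(0,T;W)$ with $y\in C([0,T];H)$. The function $y$ is the solution of $y'+Ay=S'F$ in $V'$ with $y(0)=y_0$.
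\end{lemma}

\begin{proof}
By \eqref{eq:elliptic}, $\fa$ is coercive on $W_0=\ker J$. Hence $W=W_0\oplus W_1$, where $W_1=\{U:\fa(U,\Phi)=0\text{ for all }\Phi\in W_0\}$. Let $S$ be the inverse of $J\colon W_1\to JW$. By \eqref{eq:elliptic}, the densely defined form $\fa(Sy,S\xi)$ on $JW$ is closed, and we let $A$ be its operator. Since $\Phi-SJ\Phi\in W_0$, we obtain \eqref{eq:A}.

Write $U=U_0+Sy$ with $U_0\in W_0$. Testing \eqref{eq:abstract} with $\Phi\in W_0$ gives the stationary equation $\fa(U_0,\Phi)=\langle F,\Phi\rangle$, which determines $U_0$. Testing with $\Phi\in W_1$ gives $y'+Ay=S'F$, which is uniquely solvable by Lions' theorem.
\end{proof}

\subsection*{Duality}
Let $Y$ be a Hilbert space and $\cC\in\cL(W,Y)$. We consider controls of the form $\langle F,\Phi\rangle=(f,\cC\Phi)_Y$ and put $\cO=\cC S$.

\begin{lemma}\label{lem:duality}
Let $H_0\subset H$ be a subspace such that $\norm{e^{-TA}\xi}_H\le C_T\int_0^T\norm{\cO e^{-tA}\xi}_Y\,dt$ for all $\xi\in H_0$. Then for every $y_0\in H$ there is $f$ with $\norm{f}_{L^\infty(0,T;Y)}\le C_T\norm{y_0}_H$ such that the solution of \eqref{eq:abstract} satisfies $y(T)\perp H_0$.
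\end{lemma}

\begin{proof}
For every $\xi\in H$ and every control $f$ we have
\[
(y(T),\xi)_H=(y_0,e^{-TA}\xi)_H+\int_0^T\big(f(t),\cO e^{-(T-t)A}\xi\big)_Y\,dt .
\]
By assumption, $\cO e^{-(T-\cdot)A}\xi\mapsto-(y_0,e^{-TA}\xi)_H$, $\xi\in H_0$, is a well-defined functional of norm at most $C_T\norm{y_0}_H$ on a subspace of $L^1(0,T;Y)$. The Hahn--Banach theorem provides $f$.
\end{proof}

\subsection*{An interior Carleman estimate}
We call $L=\nabla\cdot(G\nabla\,\cdot\,)$ \emph{admissible} if $G\in C^1(\overline\Omega;\R^{n\times n})$ is symmetric and uniformly positive definite.

\begin{lemma}\label{lem:carleman}
Let $L_1,\dots,L_N$ be admissible and let $\omega_0\Subset\Omega$ be open and nonempty. There are $\tau_0\geq1$ and $\varphi\in C^\infty(\overline\Omega)$ with $C^{-1}\dist(\cdot,\partial\Omega)\le\varphi\le C\dist(\cdot,\partial\Omega)$ such that
\[
\tau^3\norm{e^{\tau\varphi}w}_{L^2(\Omega)}^2+\tau\norm{e^{\tau\varphi}\nabla w}_{L^2(\Omega)}^2
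\le C\norm{e^{\tau\varphi}L_jw}_{L^2(\Omega)}^2+C\tau^3\norm{e^{\tau\varphi}w}_{L^2(\omega_0)}^2
\]
for all $j$, all $\tau\ge\tau_0$ and all $w\in H^2(\Omega)$ with compact support in $\Omega$.
\end{lemma}

\begin{proof}
This is classical, and we recall how it is assembled. Take balls $\omega_2\Subset\omega_1\Subset\omega_0$. By \cite[Chapter I, Lemma 1.1]{FI} there is a function $\psi$, smooth because $\partial\Omega$ is, with $\psi>0$ in $\Omega$, $\psi=0$ on $\partial\Omega$ and $\nabla\psi\ne0$ on $\overline\Omega\setminus\omega_2$. For large $\gamma$, the weight $\varphi=e^{\gamma\psi}-1$ satisfies H\"ormander's condition for all $L_j$ on $\overline\Omega\setminus\omega_2$. By \cite[Theorem 8.3.1]{Hor}, the estimate holds without its last term for functions supported in $\Omega\setminus\overline{\omega_2}$.

Apply this to $(1-\eta)w$, where $\eta\in C_c^\infty(\omega_1)$ equals one near $\overline{\omega_2}$. The remaining terms are supported in $\omega_1$. They are controlled by the weighted Caccioppoli inequality
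\[
\tau\norm{e^{\tau\varphi}\nabla w}^2_{L^2(\omega_1)}\le C\tau^{3}\norm{e^{\tau\varphi}w}^2_{L^2(\omega_0)}+C\tau^{-1}\norm{e^{\tau\varphi}L_jw}^2_{L^2(\omega_0)}.\qedhere
\]
\end{proof}

\subsection*{Propagation of smallness in time}

\begin{lemma}\label{lem:twoconstants}
There are $\vartheta\in(0,1)$ and $C>0$ with the following property. Let $g(\zeta)=\sum_kg_k\zeta^k$ be a Hilbert space valued function, holomorphic near $\{|\zeta|\le4\}$ and bounded by $B$ on this disc. Then
\[
\norm{g_k}\le C\,2^{-k}\Big(\int_{-1}^0\norm{g(\zeta)}\,d\zeta\Big)^\vartheta B^{1-\vartheta}\quad\text{for all }k\geq0.
\]
\end{lemma}

\begin{proof}
Denote the integral by $I$, so that $I\le B$. The primitive $G$ of $g$ with $G(0)=0$ is bounded by $4B$ on the disc and by $I$ on $[-1,0]$. The function $\log\norm G$ is subharmonic. The two-constants theorem \cite[Section 4.3]{Ran}, applied in the disc slit along $[-1,0]$, gives $\norm G\le I^\vartheta(4B)^{1-\vartheta}$ for $|\zeta|\le3$. Cauchy's inequalities yield $\norm{g_k}\le(k+1)3^{-k-1}I^\vartheta(4B)^{1-\vartheta}$.
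\end{proof}

\subsection*{An observability criterion}
In the following statement, $\Lambda y$ should be thought of as the collection of all fields belonging to the state $y$, and $\cO y$ as the part of them that is observed.

\begin{proposition}\label{prop:criterion}
Let $-A$ generate a strongly continuous analytic semigroup on a Hilbert space $H$. Let $\Lambda\in\cL(D(A),L^2(\Omega)^N)$ and $\cO\in\cL(D(A),Y)$, let $L_1,\dots,L_N$ be admissible, and let $\omega_0\Subset\Omega$ be open and nonempty. Suppose that the following holds for all $y\in D^\infty$.
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item\label{O1} The function $U=\Lambda y$ belongs to $H^2_{\rm loc}(\Omega)^N$, and its components satisfy
\[
|L_jU^{j}|\le C\big(|\nabla U|+|U|+|\Lambda Ay|\big)\quad\text{a.e.\ in }\Omega,\quad j=1,\dots,N.
\]
\item\label{O2} $\norm y_H\le C\big(\norm{\Lambda y}_{L^2(\Omega_\delta)}+\delta^2\norm{Ay}_H\big)$ for all $0<\delta\le\delta_0$.
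\item\label{O3} $\norm{\Lambda Ay}_{L^2(\omega_0)}^2\le C\big(\norm{\cO y}_Y+\norm{\cO Ay}_Y\big)\norm y_2$.
\item\label{O4} $\norm y_H\le C\big(\norm{Ay}_H+\norm{\cO y}_Y\big)$.
\end{enumerate}
Then
\begin{equation}\label{eq:observability}
\norm{e^{-TA}\xi}_H\le e^{C/T^2}\int_0^T\norm{\cO e^{-tA}\xi}_Y\,dt\quad\text{for all }\xi\in H,\ T\in(0,1].
\end{equation}
\end{proposition}

We prove this in Sections~\ref{sec:taylor} and~\ref{sec:criterion}. In both applications we fix a ball $\omega_0\Subset\omega$ and a function $\eta\in C_c^\infty(\omega)$ with $0\le\eta\le1$ and $\eta=1$ on $\omega_0$.

\part{The bidomain case}\label{part:bidomain}

We now prove Theorem~\ref{thm:bidomain}. The two potentials already satisfy equations of the form \ref{O1}. The main point is that the extracellular potential in $\omega$ determines the time derivatives of both potentials there.

\section{Assumptions: bidomain case}

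\begin{enumerate}[label=(I.A\arabic*)]
\item\label{A:bc} The sets $\Gamma_i,\Gamma_e\subset\partial\Omega$ are relatively open, and either may be empty.
\item\label{A:M} The tensors $M_i,M_e\in C^1(\overline\Omega;\R^{n\times n})$ are symmetric and uniformly positive definite.
\item\label{A:h} The ionic current is $h(x,v)=a(x)v+a_2(x)v^2+a_3(x)v^3$ with $a,a_2,a_3\in L^\infty(\Omega)$.
\end{enumerate}

A \emph{weak solution} is a pair $(u_i,u_e)\in L^2(0,T;H^1_{\Gamma_i}\times H^1_{\Gamma_e})$ such that $v=u_i-u_e\in C([0,T];L^2(\Omega))$, $v(0)=v_0$, and
\begin{equation}\label{eq:weakbidomain}
\frac d{dt}\int_\Omega vw\dx+\sum_{l\in\{i,e\}}\int_\Omega M_l\nabla u_l\cdot\nabla w_l\dx+\int_\Omega h(x,v)w\dx=\int_\omega f_iw_i+f_ew_e\dx
\end{equation}
for all $(w_i,w_e)\in H^1_{\Gamma_i}\times H^1_{\Gamma_e}$, where $w=w_i-w_e$.

We call $\Gamma_i=\Gamma_e=\emptyset$ the \emph{insulated case}. There the currents must satisfy $\int_\omega(f_i+f_e)\dx=0$. The potentials are then determined only up to a common function of time, which we fix by requiring $\int_\omega u_e\dx=0$.

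\section{Proof of Theorem \ref{thm:bidomain}}

We put the linear problem into the form \eqref{eq:abstract} and verify the criterion. The nonlinear statement then follows from a contraction argument on a sequence of shrinking time intervals.

\subsection*{The spaces}
Let $H=L^2(\Omega)$ and $W=H^1_{\Gamma_i}\times H^1_{\Gamma_e}$. In the insulated case we include the constraint $\int_\omega u_e\dx=0$ in $W$. Put $J(u_i,u_e)=u_i-u_e$. We distinguish two settings:
\begin{itemize}
\item \emph{Two currents:} $c=1+\norm a_{L^\infty}$, $Y=L^2(\omega)^2$ and $\cC U=U|_\omega$.
\item \emph{One current, with $a$ constant:} $c=-a$, $Y=L^2(\omega)$ and $\cC U=u_e|_\omega$.
\end{itemize}
Set $b=a+c$. Thus $b\ge1$ in the first setting and $b=0$ in the second. For $U=(u_i,u_e)$ and $\Phi=(w_i,w_e)$ define
\[
\fa(U,\Phi)=\sum_{l\in\{i,e\}}\int_\Omega M_l\nabla u_l\cdot\nabla w_l\dx+\int_\Omega b\,JU\,J\Phi\dx .
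\]
Poincar\'e's inequality gives \eqref{eq:elliptic}. Let $A$, $S$, $V$ be as in Lemma~\ref{lem:reduction}, and note that $V\hookrightarrow H^1(\Omega)$. If $a_2=a_3=0$, then multiplying potentials and currents by $e^{-ct}$ turns \eqref{eq:weakbidomain} into \eqref{eq:abstract}.

In the insulated case two remarks are needed. First, subtracting a function of time from $f_e$ does not change the functional $F\in W'$. We may thus arrange that $\int_\omega(f_i+f_e)\dx=0$, at the cost of a fixed factor in the norm. Second, all terms in \eqref{eq:weakbidomain} and \eqref{eq:A} then vanish for $\Phi=(1,1)$. Both identities therefore extend from $W$ to $H^1(\Omega)^2$.

\subsection*{Verification of the criterion}
Let $\Lambda=S$, $\cO=\cC S$, and let $L_l=\nabla\cdot(M_l\nabla\,\cdot\,)$ for $l\in\{i,e\}$.

\begin{lemma}\label{lem:bidomain}
Conditions \ref{O1}--\ref{O3} hold in both settings. Condition \ref{O4} holds for two currents, and for one current if $\Gamma_i\neq\emptyset$. For one current and $\Gamma_i=\emptyset$, the space $H_0=\{v\in H:\int_\Omega v\dx=0\}$ reduces $A$, and \ref{O4} holds on $H_0$.
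\end{lemma}

\begin{proof}
Let $v\in D^\infty$ and $\tilde v=Av$. Write $Sv=(u_i,u_e)$ and $S\tilde v=(\tilde u_i,\tilde u_e)$. By \eqref{eq:A},
\begin{equation}\label{eq:bi-interior}
-L_iu_i=L_eu_e=\tilde v-bv=(\tilde u_i-\tilde u_e)-b(u_i-u_e)\quad\text{in }\Omega,
\end{equation}
and
\begin{equation}\label{eq:bi-energy}
\norm{\nabla u_i}_{L^2}^2+\norm{\nabla u_e}_{L^2}^2\le C(Av,v)_H .
\end{equation}

\textit{Ad \ref{O1}:} This follows from \eqref{eq:bi-interior} and interior elliptic regularity.

\textit{Ad \ref{O2}:} By \eqref{eq:layer} and \eqref{eq:bi-energy},
\[
\norm v_H^2\le C\norm{Sv}_{L^2(\Omega_\delta)}^2+C\delta^2\norm{Av}_H\norm v_H ,
\]
and Young's inequality gives the claim.

\textit{Ad \ref{O3}:} For two currents, $\norm{S\tilde v}_{L^2(\omega_0)}^2\le\norm{\cO Av}_Y\norm{S\tilde v}_{L^2}\le C\norm{\cO Av}_Y\norm v_2$. For one current we have $b=0$, so $\tilde v=L_eu_e$. Interior regularity for \eqref{eq:bi-interior}, with $\tilde v$ in place of $v$, gives $\norm{\eta\tilde v}_{H^2}\le C\norm v_2$. Integrating by parts twice, we find
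\[
\int_\Omega\eta\tilde v^2\dx=\int_\omega u_e\,L_e(\eta\tilde v)\dx\le C\norm{\cO v}_Y\norm v_2 .
\]
Moreover, $\norm{\tilde u_e}_{L^2(\omega_0)}^2\le C\norm{\cO Av}_Y\norm v_2$. Since $\tilde u_i=\tilde v+\tilde u_e$, condition \ref{O3} follows.

\textit{Ad \ref{O4}:} For two currents we have $A\ge1$. For one current and $\Gamma_i\neq\emptyset$, Poincar\'e's inequality gives
\[
\norm v_H\le C\big(\norm{\nabla u_i}_{L^2}+\norm{\nabla u_e}_{L^2}+\norm{u_e}_{L^2(\omega)}\big),
\]
and we conclude with \eqref{eq:bi-energy} and Young's inequality. For one current and $\Gamma_i=\emptyset$, we have $(1,0)\in W$ and $\fa((1,0),\cdot)=0$. Hence $A1=0$, and $H_0$ reduces $A$. On $H_0$ we have $\norm v_H^2\le C\norm{\nabla v}_{L^2}^2\le C\norm{Av}_H\norm v_H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bidomain}\textup{(i)} and \textup{(ii)}]
For two currents, and for one current with $\Gamma_i\ne\emptyset$, apply Proposition~\ref{prop:criterion} and then Lemma~\ref{lem:duality} with $H_0=H$.

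Now let $a$ be constant, $f_i=0$ and $\Gamma_i=\emptyset$. Testing \eqref{eq:weakbidomain} with $(1,0)$ gives
\[
\int_\Omega v(t)\dx=e^{-at}\int_\Omega v_0\dx ,
\]
so the condition on the mean is necessary. If it holds, we apply Proposition~\ref{prop:criterion} to the part of $A$ in $H_0$. Lemma~\ref{lem:duality} then yields a control for which $v(T)$ is constant. Since $v(T)$ has mean zero, it vanishes.
\end{proof}

\subsection*{The nonlinear problem}
The following iteration is in the spirit of \cite{LTT,ACU}.

\begin{proof}[Proof of Theorem \ref{thm:bidomain}\textup{(iii)}]
We work with one current if $a$ is constant and $\Gamma_i\neq\emptyset$, and with two currents otherwise. Put $\cN(v)=a_2v^2+a_3v^3$. By Lemma~\ref{lem:reduction}, problem \eqref{eq:weakbidomain} is equivalent to
\begin{equation}\label{eq:semilinear}
v'+(A-c)v=S'F-\cN(v)\quad\text{in }V'.
\end{equation}
Let $X=D((1+A)^{3/8})$. Interpolation gives $X\hookrightarrow H^{3/4}(\Omega)\hookrightarrow L^4(\Omega)$, and duality gives $L^{4/3}(\Omega)\hookrightarrow V'$. Consequently,
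\begin{equation}\label{eq:lipschitz}
\norm{\cN(v)-\cN(w)}_{V'}\le C\big(\norm v_X+\norm w_X\big)\norm{v-w}_X\quad\text{if }\norm v_X,\norm w_X\le1 .
\end{equation}
The spectral theorem gives $\norm{e^{-t(A-c)}}_{\cL(V',X)}\le Ct^{-7/8}$ for $t\le1$. Hence the operator
\[
(\mathcal DG)(t)=\int_0^te^{-(t-t')(A-c)}G(t')\,dt'
\]
maps $L^\infty(0,s;V')$ into $C([0,s];X)$, with a bound that is uniform in $s\le1$.

\textit{One step.} Let $s\le1$ and $\xi\in X$. Parts (i) and (ii) provide currents on $(0,s)$ such that the solution $\bar v$ of the linear problem satisfies $\bar v(0)=\xi$ and $\bar v(s)=0$. By the bound on $\mathcal D$, both $\norm{\bar v}_{C([0,s];X)}$ and the norm of the currents are at most
\[
\varrho:=e^{C/s^2}\norm\xi_X .
\]
By \eqref{eq:lipschitz}, there is $\varrho_*>0$, independent of $s$, such that for $\varrho\le\varrho_*$ the map $v\mapsto\bar v-\mathcal D\cN(v)$ is a contraction of the closed ball of radius $\varrho$ around $\bar v$ in $C([0,s];X)$. Its fixed point solves \eqref{eq:semilinear} with the same currents. It satisfies
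\[
v(0)=\xi,\qquad\norm v_{C([0,s];X)}\le2\varrho,\qquad\norm{v(s)}_X\le C_*\varrho^2
\]
with a constant $C_*\ge1$.

\textit{Iteration.} Put $s_k=\frac T4(\frac34)^k$ and $t_k=s_0+\dots+s_{k-1}$, so that $t_0=0$ and $t_k\to T$. Apply the step above successively on $(t_k,t_{k+1})$, and let $\varrho_k=e^{C/s_k^2}\norm{v(t_k)}_X$. As long as $\varrho_k\le\varrho_*$, we have
\[
\varrho_{k+1}\le C_*e^{C/s_{k+1}^2}\varrho_k^2 .
\]
Since $(4/3)^2<2$, the sum $\Theta=\sum_{k\ge1}2^{-k}(\log C_*+C/s_k^2)$ is finite. Induction gives $\varrho_k\le(e^\Theta\varrho_0)^{2^k}$, provided that $e^\Theta\varrho_0\le\min\{\varrho_*,\frac12\}$.

This smallness condition holds if $\norm{v_0}_{H^1}$ is small, because $v_0=J(v_0,0)$ and hence $\norm{v_0}_X\le C\norm{v_0}_{H^1}$. The concatenated currents are bounded, and $v(t)\to0$ in $X$ as $t\to T$. The right-hand side of \eqref{eq:semilinear} lies in $L^\infty(0,T;V')$, so we have obtained a weak solution on $(0,T)$.
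\end{proof}

\part{The poroelastic case}\label{part:biot}

We turn to Theorem~\ref{thm:biot}. Here the choice of the inner product is essential. In addition, the displacement has to be replaced by a scalar unknown before \ref{O1} can be checked.

\section{Assumptions: poroelastic case}

\begin{enumerate}[label=(II.A\arabic*)]
\item\label{B:bc} The sets $\Gamma_u,\Gamma_p\subset\partial\Omega$ are relatively open and $\Gamma_u\ne\emptyset$.
\item\label{B:el} The shear modulus $\mu>0$ is constant. The functions $\lambda,\alpha$ belong to $L^\infty(\Omega)$, and $n\lambda+2\mu$ and $\alpha$ are uniformly positive.
\item\label{B:flow} The tensor $\kappa\in C^1(\overline\Omega;\R^{n\times n})$ is symmetric and uniformly positive definite. The function $c_0\in L^\infty(\Omega)$ is nonnegative. If $\Gamma_p=\emptyset$, then $c_0$ does not vanish identically.
\end{enumerate}
The Dirichlet and Neumann parts of the boundary may meet in any way. The case $c_0=0$ of incompressible constituents is included when $\Gamma_p\neq\emptyset$.

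By Korn's inequality, the form
\[
e(\bu,\bm w)=\int_\Omega2\mu\,\E(\bu):\E(\bm w)+\lambda(\nabla\cdot\bu)(\nabla\cdot\bm w)\dx
\]
is coercive on $H^1_{\Gamma_u}(\Omega)^n$. For $p\in L^2(\Omega)$, let $\bu[p]$ be the element of this space with
\begin{equation}\label{eq:lame}
e(\bu[p],\bm w)=\int_\Omega\alpha p\,\nabla\cdot\bm w\dx\quad\text{for all }\bm w\in H^1_{\Gamma_u}(\Omega)^n,
\end{equation}
and put $\cB p=c_0p+\alpha\nabla\cdot\bu[p]$.

A \emph{weak solution} of \eqref{eq:biot} consists of $p\in L^2(0,T;H^1_{\Gamma_p})$, $\bu=\bu[p]$ and $\theta=\cB p\in C([0,T];H)$, with the space $H\hookrightarrow L^2(\Omega)$ defined below, such that $\theta(0)=\theta_0$ and
\begin{equation}\label{eq:weakbiot}
\frac d{dt}\int_\Omega\theta q\dx+\int_\Omega\kappa\nabla p\cdot\nabla q\dx=\int_\omega fq\dx\quad\text{for all }q\in H^1_{\Gamma_p}(\Omega).
\end{equation}

\section{Proof of Theorem \ref{thm:biot}}

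\subsection*{The spaces}
By \eqref{eq:lame},
\[
(\cB p,q)_{L^2}=\int_\Omega c_0pq\dx+e(\bu[p],\bu[q]).
\]
Thus $\cB$ is bounded, self-adjoint and nonnegative on $L^2(\Omega)$. Let $H$ be the range of $\cB^{1/2}$, with the inner product that makes $\cB^{1/2}\colon(\ker\cB)^\perp\to H$ unitary. Then
\begin{equation}\label{eq:H}
(\theta,\cB q)_H=(\theta,q)_{L^2},\qquad\norm{\cB q}_H^2=(\cB q,q)_{L^2}\le C\norm q_{L^2}^2
\end{equation}
for all $\theta\in H$ and $q\in L^2(\Omega)$. If $c_0$ is uniformly positive, then $\cB$ is invertible and $H$ is $L^2(\Omega)$ with the inner product $(\cdot,\cB^{-1}\cdot)_{L^2}$ used in \cite{AH}.

Put
\[
W=H^1_{\Gamma_p}(\Omega),\qquad J=\cB|_W,\qquad\fa(p,q)=\int_\Omega\kappa\nabla p\cdot\nabla q\dx,\qquad Y=L^2(\omega),\qquad\cC q=q|_\omega .
\]
By \eqref{eq:H}, an element of $H$ orthogonal to $JW$ is $L^2$-orthogonal to $W$, so $J$ has dense range. Since $\norm{Jq}_H^2\ge\int_\Omega c_0q^2\dx$, assumption \ref{B:flow} and Poincar\'e's inequality give \eqref{eq:elliptic}. Again by \eqref{eq:H}, problem \eqref{eq:weakbiot} is exactly \eqref{eq:abstract}. Let $A$ and $S$ be given by Lemma~\ref{lem:reduction}.

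\subsection*{Reformulation of the momentum equation}
For $\theta\in D(A)$ define
\[
p=S\theta,\qquad z=(\lambda+2\mu)\nabla\cdot\bu[p]-\alpha p,\qquad\Lambda\theta=(p,z),\qquad\cO\theta=p|_\omega .
\]
Since $\norm z_{L^2}\le C\norm p_{L^2}$, we have $\Lambda\in\cL(D(A),L^2(\Omega)^2)$.

Test \eqref{eq:lame} with $\bm w=\nabla\phi$, where $\phi\in C_c^\infty(\Omega)$. As $\mu$ is constant and $\int_\Omega\E(\bu):\nabla^2\phi\dx=\int_\Omega(\nabla\cdot\bu)\Delta\phi\dx$, we obtain $\int_\Omega z\Delta\phi\dx=0$. Hence $z$ is harmonic. Solving the definition of $z$ for $\nabla\cdot\bu[p]$ gives
\begin{equation}\label{eq:theta}
\theta=\gamma p+\beta z,\qquad\text{where}\quad\beta=\frac{\alpha}{\lambda+2\mu},\quad\gamma=c_0+\alpha\beta .
\end{equation}
By \ref{B:el}, the functions $\beta$ and $\gamma$ are bounded and $\beta$ is uniformly positive.

\begin{lemma}\label{lem:biot}
Conditions \ref{O1}--\ref{O4} hold with $L_1=\nabla\cdot(\kappa\nabla\,\cdot\,)$ and $L_2=\Delta$.
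\end{lemma}

\begin{proof}
Let $\theta\in D^\infty$, and write $\Lambda\theta=(p,z)$ and $\Lambda A\theta=(\tilde p,\tilde z)$. By \eqref{eq:A}, \eqref{eq:H} and \eqref{eq:theta},
\begin{equation}\label{eq:biot-interior}
-L_1p=A\theta=\gamma\tilde p+\beta\tilde z,\qquad L_2z=0\quad\text{in }\Omega .
\end{equation}
Moreover,
\begin{equation}\label{eq:biot-energy}
\norm\theta_H\le C\norm p_{L^2},\qquad\norm{\nabla p}_{L^2}^2\le C\norm{A\theta}_H\norm\theta_H .
\end{equation}

\textit{Ad \ref{O1}:} This follows from \eqref{eq:biot-interior} and interior elliptic regularity.

\textit{Ad \ref{O2}:} Apply \eqref{eq:layer} to $p$, and use \eqref{eq:biot-energy} and Young's inequality. No regularity of $z$ up to the boundary is needed.

\textit{Ad \ref{O3}:} Since $\tilde z$ is harmonic, $\norm{\eta\tilde z}_{H^2}\le C\norm{\tilde z}_{L^2(\Omega)}\le C\norm\theta_2$. Multiplying the first equation in \eqref{eq:biot-interior} by $\eta\tilde z$ gives
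\[
\int_\Omega\eta\beta\tilde z^2\dx=-\int_\omega p\,L_1(\eta\tilde z)\dx-\int_\omega\eta\gamma\tilde p\tilde z\dx
\le C\big(\norm{\cO\theta}_Y+\norm{\cO A\theta}_Y\big)\norm\theta_2 .
\]
Together with $\norm{\tilde p}^2_{L^2(\omega_0)}\le C\norm{\cO A\theta}_Y\norm\theta_2$, this proves the claim.

\textit{Ad \ref{O4}:} Combine $\norm p_{L^2}\le C(\norm{\nabla p}_{L^2}+\norm p_{L^2(\omega)})$ with \eqref{eq:biot-energy} and Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:biot}]
By Lemma~\ref{lem:biot} and Proposition~\ref{prop:criterion}, inequality \eqref{eq:observability} holds. Lemma~\ref{lem:duality} with $H_0=H$ provides the control, and $\norm{\theta_0}_H\le C\norm{p_0}_{L^2}$ by \eqref{eq:H}. If $c_0$ is uniformly positive, then $\cB$ maps onto $L^2(\Omega)$.
\end{proof}

\part{The observability criterion}\label{part:obs}

It remains to prove Proposition~\ref{prop:criterion}, whose hypotheses are in force throughout this part. We write $\norm\cdot$ for the norm of $H$. Constants do not depend on the parameters $r$, $s$, $\tau$, $k$ and $K$ introduced below.

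\section{Estimates for Taylor coefficients}\label{sec:taylor}

The Taylor coefficients of $\zeta\mapsto e^{-(s+r\zeta)A}\xi$ satisfy the recursion
\begin{equation}\label{eq:chain}
Ay_k=-\frac{k+1}r\,y_{k+1},\qquad k\ge0 .
\end{equation}
The following estimate for such sequences is the core of the paper. It uses only \ref{O1} and \ref{O2}.

\begin{proposition}\label{prop:chain}
There are $C_0,C_1\ge1$ with the following property. Let $r\in(0,1]$, and let $(y_k)_{k\ge0}\subset D^\infty$ satisfy \eqref{eq:chain} and $\norm{y_k}\le2^{-k}E$ for all $k$. Then
\[
\norm{y_0}\le e^{C_0\tau}Q+e^{-\tau}E\quad\text{for all }\tau\ge C_1r^{-2},\qquad\text{where }Q^2=\sum_{k\ge0}\norm{\Lambda y_k}_{L^2(\omega_0)}^2 .
\]
\end{proposition}

\begin{proof}
\textit{Step 1: Parameters.} Let $\varphi$ be the weight from Lemma~\ref{lem:carleman} and let $\varphi^*=\max\varphi$. Put
\[
K=\Big\lceil\frac{\varphi^*+2}{\log2}\,\tau\Big\rceil,\qquad\sigma=\frac{K+2}r,\qquad\delta=\varepsilon\sigma^{-1/2},
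\]
where $\varepsilon\in(0,1)$ will be fixed in Step 2. The constant $C_1\ge\tau_0$ is chosen after $\varepsilon$. Since $\sigma\le C\tau/r$ and $r^{-2}\le\tau/C_1$, we have
\begin{equation}\label{eq:sigma}
\sigma^2\le\frac C{C_1}\,\tau^3 .
\end{equation}
For large $C_1$ it follows that $\sigma^2\le\tau^3$ and $\tau\delta\ge\varepsilon\tau^{1/4}$. Set
\[
U_k=\Lambda y_k,\qquad m^2=\sum_{k=0}^K\norm{y_k}^2,\qquad R=2^{-K}E\le e^{-(\varphi^*+2)\tau}E .
\]
Both $\norm{y_{K+1}}$ and $\norm{y_{K+2}}$ are at most $R$. Hence \eqref{eq:chain} gives
\begin{equation}\label{eq:bernstein}
\sum_{k=0}^K\norm{Ay_k}^2\le\sigma^2(m^2+R^2),\qquad\sum_{k=0}^K\norm{y_k}_2^2\le C\sigma^4(m^2+R^2),\qquad\norm{U_{K+1}}_{L^2}\le C\sigma R .
\end{equation}

\textit{Step 2: No concentration at the boundary.} As $\varphi$ is comparable to the distance from $\partial\Omega$, we have $\Omega_{C\delta}\subset\{\varphi>3\delta\}$. Let $\varepsilon$ be so small that $C\delta\le\delta_0$. Then \ref{O2}, \eqref{eq:bernstein} and $\delta^4\sigma^2=\varepsilon^4$ yield
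\[
m^2\le C\sum_{k=0}^K\norm{U_k}_{L^2(\{\varphi>3\delta\})}^2+C\varepsilon^4(m^2+R^2).
\]
We fix $\varepsilon$ small enough to absorb the term with $m^2$, and obtain
\begin{equation}\label{eq:nonconc}
m^2\le C\sum_{k=0}^K\norm{U_k}_{L^2(\{\varphi>3\delta\})}^2+R^2 .
\end{equation}
From now on, constants may depend on $\varepsilon$.

\textit{Step 3: The cut-off.} Let $\chi_0\colon\R\to[0,1]$ be smooth, with $\chi_0=0$ on $(-\infty,1]$ and $\chi_0=1$ on $[2,\infty)$. Put $\chi=\chi_0(\varphi/\delta)$ and $Z=\{\delta<\varphi<2\delta\}$. By \ref{O1} and \eqref{eq:chain}, for $k\le K$ and all $j$,
\begin{equation}\label{eq:cutoff}
|L_j(\chi U_k^j)|\le C\big(|\nabla(\chi U_k)|+|\chi U_k|+\sigma|\chi U_{k+1}|\big)+C\,1_Z\big(\delta^{-1}|\nabla U_k|+\delta^{-2}|U_k|\big).
\end{equation}
To estimate the terms on $Z$, multiply $L_jU_k^j$ by $\chi_0(2\varphi/\delta)^2U_k^j$, integrate by parts and sum over $j$. With \ref{O1} and Young's inequality this gives the Caccioppoli estimate
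\[
\norm{\nabla U_k}_{L^2(\{\varphi>\delta\})}^2\le C\big(\delta^{-2}\norm{U_k}_{L^2}^2+\norm{\Lambda Ay_k}_{L^2}^2\big)\le C\delta^{-2}\norm{y_k}_2^2 .
\]
Since $\varphi<2\delta$ on $Z$ and $\delta^{-4}\le C\sigma^2$, we infer from \eqref{eq:bernstein} that
\begin{equation}\label{eq:layerterms}
\sum_{k=0}^K\int_Ze^{2\tau\varphi}\big(\delta^{-2}|\nabla U_k|^2+\delta^{-4}|U_k|^2\big)\dx\le Ce^{4\tau\delta}\sigma^6(m^2+R^2).
\end{equation}

\textit{Step 4: The Carleman estimate.} The functions $\chi U_k^j$ lie in $H^2(\Omega)$ and have compact support. We apply Lemma~\ref{lem:carleman} to each of them and sum over $j$ and over $0\le k\le K$. With
\[
P=\sum_{k=0}^K\Big(\tau^3\norm{e^{\tau\varphi}\chi U_k}_{L^2}^2+\tau\norm{e^{\tau\varphi}\nabla(\chi U_k)}_{L^2}^2\Big),
\]
the estimates \eqref{eq:cutoff} and \eqref{eq:layerterms} lead to
\[
P\le C\Big(\frac1\tau+\frac{\sigma^2}{\tau^3}\Big)P+C\sigma^2e^{2\tau\varphi^*}\norm{U_{K+1}}_{L^2}^2+Ce^{4\tau\delta}\sigma^6(m^2+R^2)+C\tau^3e^{2\tau\varphi^*}Q^2 .
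\]
By \eqref{eq:sigma} and $\tau\ge C_1$, the first term on the right is at most $P/2$ if $C_1$ is large. On the other hand, $\chi=1$ on $\{\varphi>3\delta\}$, so
\[
P\ge\tau^3e^{6\tau\delta}\sum_{k=0}^K\norm{U_k}_{L^2(\{\varphi>3\delta\})}^2 .
\]
We divide by $\tau^3e^{6\tau\delta}$ and use \eqref{eq:nonconc}, \eqref{eq:bernstein}, $\sigma^2\le\tau^3$ and $\tau\delta\ge\varepsilon\tau^{1/4}$. This gives
\[
m^2\le Ce^{2\tau\varphi^*}\big(Q^2+\tau^3R^2\big)+C\tau^6e^{-2\varepsilon\tau^{1/4}}(m^2+R^2).
\]
For large $C_1$ the factor in front of $m^2+R^2$ is at most $\frac12$. Recalling the bound on $R$, we conclude that
\[
\norm{y_0}\le m\le Ce^{\tau\varphi^*}Q+C\tau^{3/2}e^{-2\tau}E .
\]
The assertion follows after enlarging $C_1$ once more.
\end{proof}

\section{Proof of Proposition \ref{prop:criterion}}\label{sec:criterion}

We first bound $Q$ by an observation at real times.

\begin{lemma}\label{lem:interpolation}
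There are $C_2,C_3\ge1$ such that for all $\xi\in H$, $s\in(0,1]$ and $\tau\ge C_3s^{-2}$,
\begin{equation}\label{eq:interpolation}
\norm{e^{-sA}\xi}\le e^{C_2\tau}\int_0^s\norm{\cO e^{-tA}\xi}_Y\,dt+e^{-\tau}\norm\xi .
\end{equation}
\end{lemma}

\begin{proof}
Since the semigroup is analytic, there is $\rho\in(0,1)$ such that $z\mapsto e^{-zA}$ is holomorphic and bounded on the discs $|z-s|<\rho s$, uniformly in $s\in(0,1]$. Put
\[
r=\frac{\rho s}8,\qquad E=\norm\xi,\qquad y_k=\frac{(-r)^k}{k!}A^ke^{-sA}\xi,\qquad I=\int_{s-r}^s\norm{\cO e^{-tA}\xi}_Y\,dt .
\]
The sequence $(y_k)$ satisfies \eqref{eq:chain}. Cauchy's inequalities give $\norm{y_k}\le C8^{-k}E$, and hence
\begin{equation}\label{eq:cauchy}
\norm{y_k}_l\le Cr^{-l}(k+1)^l8^{-k}E\quad\text{for }l=1,2 .
\end{equation}
In particular, the function $g(\zeta)=\cO e^{-(s+r\zeta)A}\xi=\sum_k\zeta^k\,\cO y_k$ is holomorphic for $|\zeta|<8$ and bounded by $Cr^{-1}E$ for $|\zeta|\le4$. We have $\int_{-1}^0\norm g_Y\,d\zeta=r^{-1}I$, so $I\le CE$. Lemma~\ref{lem:twoconstants} yields
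\begin{equation}\label{eq:Oyk}
\norm{\cO y_k}_Y\le C2^{-k}r^{-1}I^\vartheta E^{1-\vartheta}.
\end{equation}
By \ref{O3}, \eqref{eq:chain}, \eqref{eq:cauchy} and \eqref{eq:Oyk},
\[
\sum_{k\ge0}\norm{\Lambda Ay_k}_{L^2(\omega_0)}^2
\le C\sum_{k\ge0}\Big(\norm{\cO y_k}_Y+\frac{k+1}r\norm{\cO y_{k+1}}_Y\Big)\norm{y_k}_2
\le Cr^{-4}I^\vartheta E^{2-\vartheta}.
\]
The sequence $(Ay_k)$ also satisfies \eqref{eq:chain}, and $\norm{Ay_k}\le C2^{-k}r^{-1}E$. We apply Proposition~\ref{prop:chain} to it. Together with \ref{O4}, \eqref{eq:Oyk} for $k=0$, and $I\le CE$, this gives
\[
\norm{y_0}\le Cr^{-2}e^{C_0\tau}I^{\vartheta/2}E^{1-\vartheta/2}+Cr^{-1}e^{-\tau}E\quad\text{for }\tau\ge C_1r^{-2}.
\]
Since $r^{-2}\le\tau$, Young's inequality leads to $\norm{y_0}\le e^{C\tau}I+C\tau e^{-\tau}E$. Finally, we replace $\tau$ by $2\tau$ and note that $2C\tau e^{-2\tau}\le e^{-\tau}$ if $C_3$ is large.
\end{proof}

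\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Let $y(t)=e^{-tA}\xi$ and define $q\in(0,1)$ by $q^{2}=C_2/(C_2+1)$. For $l\ge0$ put
\[
t_l=q^lT,\qquad\tau_l=\frac{C_3}{(t_l-t_{l+1})^2},\qquad\text{so that}\qquad C_2\tau_{l+1}=(C_2+1)\tau_l .
\]
We apply \eqref{eq:interpolation} with initial value $y(t_{l+1})$, with $s=t_l-t_{l+1}$ and with $\tau=\tau_l$. Multiplying by $e^{-C_2\tau_l}$ gives
\[
e^{-C_2\tau_l}\norm{y(t_l)}-e^{-C_2\tau_{l+1}}\norm{y(t_{l+1})}\le\int_{t_{l+1}}^{t_l}\norm{\cO y(t)}_Y\,dt .
\]
As $y$ is bounded and $\tau_l\to\infty$, summing over $l$ yields
\[
\norm{y(T)}\le\exp\Big(\frac{C_2C_3}{(1-q)^2T^2}\Big)\int_0^T\norm{\cO y(t)}_Y\,dt ,
\]
which is \eqref{eq:observability}.
\end{proof}

\appendix
\section{Parabolic systems with non-diagonalizable diffusion}\label{sec:app}

Proposition~\ref{prop:criterion} does not require self-adjointness, and so it also applies to systems coupled through a general diffusion matrix. Earlier results treat constant matrices, either with Jordan blocks of size at most four and time-dependent potentials \cite{FGT}, or with Jordan blocks of any size and constant potentials \cite{LZ}. In the following statement, the matrix and its Jordan structure may vary in space.

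\begin{corollary}
Let $P\in L^\infty(\Omega;\R^{N\times N})$ and $D\in C^1(\overline\Omega;\R^{N\times N})$, and suppose that all eigenvalues of $D(x)$ have positive real part for every $x\in\overline\Omega$. For every $T\in(0,1]$ and $y_0\in L^2(\Omega)^N$ there is $f$ with $\norm f_{L^\infty(0,T;L^2(\omega)^N)}\le e^{C/T^2}\norm{y_0}_{L^2}$ such that the solution of
\[
\pt y-\sum_{k=1}^n\partial_k(D\,\partial_ky)+Py=1_\omega f,\qquad y|_{\partial\Omega}=0,\qquad y(0)=y_0
\]
satisfies $y(T)=0$.
\end{corollary}

\begin{proof}
Let $Aw=-\sum_k\partial_k(D^T\partial_kw)+P^Tw+cw$ on $(H^2\cap H^1_0)(\Omega)^N$. This Dirichlet problem is normally elliptic. By \cite[Theorem 8.2]{DHP}, for large $c$ the operator $A$ is invertible and $-A$ generates an analytic semigroup on $L^2(\Omega)^N$. The same holds without the transposes, which identifies the adjoint of $A$.

Take $\Lambda w=w$, $\cO w=w|_\omega$, $\omega_0\Subset\omega$ and $L_j=\Delta$. Multiplying the definition of $Aw$ by $(D^T)^{-1}$ gives \ref{O1}. Condition \ref{O2} follows from \eqref{eq:layer} and
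\[
\norm{\nabla w}_{L^2}^2\le\norm w_{L^2}\norm{\Delta w}_{L^2}\le C\norm w_{L^2}\norm{Aw}_{L^2}.
\]
Condition \ref{O3} is immediate, and \ref{O4} holds because $A$ is invertible. Hence \eqref{eq:observability} holds. We conclude by the duality argument of Lemma~\ref{lem:duality}, applied to $e^{-ct}y$.
\end{proof}

\end{document}
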